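\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\gep}{\varepsilon}
\newcommand{\gG}{\Gamma}
\newcommand{\gp}{\varphi}
\newcommand{\bS}{\mathbf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\hl}{\widehat l}
\newcommand{\hr}{\widehat r}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mi}{mid}
\DeclareMathOperator{\osc}{osc}
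\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Weakly disordered quantum spin chains]{Universal rounding of first order transitions\\ in weakly disordered quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary finite range quantum spin chain with two coexisting gapped phases, and we add quenched disorder of strength $\gep$. By a theorem of Aizenman, Greenblatt and Lebowitz, such disorder removes the jump of the order parameter. We determine what replaces it as $\gep\to0$. Every ground state breaks into domains of the two phases, delimited by the $\gG$-extrema of a random walk, where $\gG$ is the energy of a kink--antikink pair of the pure chain. The jump is spread over a window of width $\gep^2$, in which the order parameter and the density of walls follow explicit universal curves. No symmetry, integrability, frustration freeness or proximity to a classical model is assumed. For the random Majumdar--Ghosh chain the density of walls (spinons) is asymptotic to $9\gep^2/(16\gG^2)$, which answers a question of Lavar\'elo and Roux at weak disorder.

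\bigskip
\noindent\emph{AMS subject classification (2020 MSC)}: 82B44, 82B10, 82B26, 60K37.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

First order phase transitions are fragile in low dimension. Imry and Ma \cite{IM} argued that they do not survive quenched disorder coupled to the order parameter. This was proven in dimensions one and two by Aizenman and Wehr \cite{AW} for classical systems, and by Aizenman, Greenblatt and Lebowitz \cite{AGL} for quantum systems, ground states included. These theorems say that a discontinuity disappears. They leave open what takes its place, a question discussed for quantum systems in \cite{GSC} and \cite[\S3.1]{Voj}.

A standard example is the spin-$\frac12$ Majumdar--Ghosh chain with random couplings,
\begin{equation}\label{eq:MG}
\sum_{j\in\bbZ}\Big((1+\gep\omega_j)\,\bS_j\cdot\bS_{j+1}+\big(\tfrac12+\gep\omega'_j\big)\,\bS_j\cdot\bS_{j+2}\Big),
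\end{equation}
where $(\omega_j)$ and $(\omega_j')$ are two independent sequences of IID bounded centered variables and $\bbE[\omega_0^2]=1$.

\begin{itemize}[leftmargin=0.5cm]
\item For $\gep=0$ there are two phases, given by the two coverings of $\bbZ$ with nearest neighbor singlets. A wall between them leaves one spin unpaired and is called a \emph{spinon}. A pair of walls costs an energy $\gG>0$.
\item For $\gep>0$ an interval of length $n$ favors one of the two coverings by an energy of order $\gep\sqrt n$. The Imry--Ma argument therefore suggests that the ground state contains spinons, at distances of order $\gG^2/\gep^2$.
\end{itemize}

This domain formation was conjectured by Yang, Hyman, Bhatt and Girvin \cite{YHBG}. Lavar\'elo and Roux \cite{LR} observed it numerically. They left the dependence of the spinon density on the disorder as an open problem, and expected a non-trivial exponent. Kimchi, Nahum and Senthil \cite[\S II.A]{KNS} take the Imry--Ma scale as the first step of their theory of disordered valence bond solids. To our knowledge, not even the order of magnitude of this density had been established.

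Much more is known for classical systems. Dario, Harel and Peled \cite{DHP} gave general quantitative bounds on the influence of boundary conditions. For the random field Ising chain, Fisher, Le Doussal and Monthus \cite{FLDM} predicted that the walls sit at the $\gG$-extrema of the integrated field, in the sense of Neveu and Pitman \cite{NP}, and computed the resulting scaling functions. For centered fields, Collin, Giacomin and Hu \cite{CGH1,CGH2} proved that this configuration describes the Gibbs measure at large coupling.

The purpose of this paper is to prove that this picture is exact, to leading order in $\gep$, for \emph{every} quantum spin chain with two gapped phases. The Hamiltonian enters the scaling functions only through $\gG$ and one variance.

Three difficulties separate this statement from its Ising counterpart. First, there is no finite transfer matrix, and entangled states cannot be cut and pasted like spin configurations. We show that they can be glued at vanishing energy cost, by means of a second copy of the chain and the split property. Second, a quantum wall is delocalized, and its energy could be renormalized by the many scales between $1$ and $\gep^{-2}$. We exclude this by locating the wall through a bisection made of weak measurements. Third, each phase responds to the disorder, and formally this changes the energy of a domain by a quantity of order one, as large as $\gG$. We do not expand this response. We show that it is almost deterministic and almost additive, so that it can only shift the transition point.

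\section{The model and the main results}

\subsection{A quantum chain with two phases}
Attach a copy of one finite dimensional Hilbert space to each site of $\bbZ$. Let $\fA$ be the quasi-local algebra, $\fA_I$ the algebra of the sites in $I$, and $\tau_x$ the translations. For a functional $\psi$, let $\|\psi\|_{x,w}$ be the norm of its restriction to $\fA_{[x-w,x+w]}$. Convergence of states is meant in the weak$^*$ sense.

The pure Hamiltonian is $H_0=\sum_x\Psi_x$, where $\Psi_x=\tau_x(\Psi)$ and $\Psi=\Psi^*\in\fA_{[0,1]}$. Finite range interactions and periodic phases reduce to this setting by grouping sites. We normalize $\Psi$ so that the minimum of $\psi(\Psi)$ over translation invariant states is $0$, and we assume:
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Two phases.} The translation invariant states with $\psi(\Psi)=0$ are exactly the convex combinations of two distinct pure states $\gp_+$ and $\gp_-$.
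\item \emph{Gap.} There is $\gamma>0$ such that, for $a=\pm$ and every local $A$,
\[
\gp_a(A^*[H_0,A])\ge\gamma\big(\gp_a(A^*A)-|\gp_a(A)|^2\big).
\]
\end{enumerate}
We fix an order parameter $O=O^*\in\fA_{[0,1]}$ with $\gp_\pm(O)=\pm1$ and set $O_x=\tau_x(O)$. The disordered Hamiltonian is
\begin{equation}\label{eq:H}
H_{\gep,h}=\sum_x\big(\Psi_x-\gep V_x-hO_x\big),
\end{equation}
where the $\tau_{-x}(V_x)$ are IID, bounded, centered, self-adjoint elements of $\fA_{[0,1]}$. The disorder is assumed to distinguish the phases:
\[
\xi_x:=\gp_+(V_x)-\gp_-(V_x),\qquad \sigma^2:=\bbE[\xi_0^2]>0 .
\]
Let $\cG_{\gep,h}$ be the random set of all infinite volume ground states, that is, of states with $\rho(A^*[H_{\gep,h},A])\ge0$ for all local $A$. It contains the limits of finite volume ground states with any boundary condition. It is compact and has closed graph in the disorder, so the suprema over $\cG_{\gep,h}$ below are measurable.

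For $a,b\in\{+,-\}$ let $\cS_{ab}$ be the set of states $\rho$ such that $\rho\circ\tau_x$ tends to $\gp_a$ as $x\to-\infty$ and to $\gp_b$ as $x\to+\infty$. Set
\begin{equation}\label{eq:Gamma}
\cE(\rho):=\sum_x\rho(\Psi_x),\qquad \mu_{ab}:=\inf_{\cS_{ab}}\cE,\qquad \gG:=\mu_{+-}+\mu_{-+}.
\end{equation}
Lemma~\ref{th:basic} shows that the series makes sense and that $\gamma\le\gG<\infty$.

\subsection{$\gG$-extrema and the main theorems}
Given $\lambda\in\bbR$, define a two-sided walk by
\[
S_0=0,\qquad S_{x+1}-S_x=\gep\xi_x+2\lambda\gep^2,
\]
and interpolate it linearly. On an interval, write $\osc=\max-\min$ and $\mi=(\max+\min)/2$. Let $t_-(x)<x<t_+(x)$ be the points closest to $x$ such that $S$ has oscillation $\gG$ on $[t_-(x),x]$ and on $[x,t_+(x)]$. Set
\begin{equation}\label{eq:s}
\hl_x:=S_x-\mi_{[t_-(x),x]}S,\qquad \hr_x:=\mi_{[x,t_+(x)]}S-S_x,\qquad s_x:=\sign(\hl_x+\hr_x),
\end{equation}
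with $\sign(0)=+$. A $\gG$-maximum of a path is a point from which it falls by more than $\gG$, on both sides, before going higher; $\gG$-minima are defined symmetrically. For a path without ties, $s$ equals $+$ from a $\gG$-minimum to the next $\gG$-maximum, and $-$ on the other stretches. This identification is due to Collin, Giacomin and Hu \cite[Lemma~3.2 and App.~B]{CGH1}, and \eqref{eq:s} is a rewriting of their formula.

Here is our main result.

\begin{theorem}\label{th:main}
There are deterministic numbers $h_c(\gep)=o(\gep)$ such that, for every $\lambda\in\bbR$ and $w\ge1$, with $h=h_c(\gep)+\lambda\gep^2$,
\[
\lim_{\gep\searrow0}\ \bbE\Big[\sup_{\rho\in\cG_{\gep,h}}\|\rho-\gp_{s_0}\|_{0,w}\Big]=0 .
\]
\end{theorem}

By stationarity the same holds at every site. In symmetric situations one can take $h_c=0$, see Remark~\ref{rem:sym}. For $\lambda=0$, on the scale $\gG^2/(\sigma\gep)^2$, the domain lengths of the limiting configuration are IID with Laplace transform $z\mapsto1/\cosh\sqrt{2z}$ \cite{NP}.

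Theorem~\ref{th:main} would not detect many short domains of small total length. We therefore count walls directly in the ground state. At \emph{resolution} $w$, a site $x$ has \emph{label} $c$ in $\rho$ if $\|\rho-\gp_c\|_{x,w}\le1/w$. For large $w$ a site has at most one label. A \emph{wall} is a pair of consecutive labelled sites with different labels. Let $W_n(\rho)$ be the number of walls whose left site is in $[0,n)$. Define, by continuity at $u=0$,
\begin{equation}\label{eq:mn}
\mathsf m(u):=\coth u-\frac{u}{\sinh^2u},\qquad \mathsf n(u):=\frac{u^2}{\sinh^2u}.
\end{equation}

\begin{theorem}\label{th:curves}
There is $w_0$ such that the following holds at every resolution $w\ge w_0$. Let $\lambda\in\bbR$, $h=h_c(\gep)+\lambda\gep^2$ and $u=2\gG\lambda/\sigma^2$. Almost surely, for every $\rho\in\cG_{\gep,h}$,
\begin{align}
\limsup_{n\to\infty}\Big|\frac1n\sum_{x=0}^{n-1}\rho(O_x)-\mathsf m(u)\Big|&\le o(1),\label{eq:mag}\\
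\limsup_{n\to\infty}\Big|\frac{W_n(\rho)}{n\gep^2}-\frac{\sigma^2}{\gG^2}\,\mathsf n(u)\Big|&\le o(1),\label{eq:walls}
\end{align}
where $o(1)$ is deterministic and vanishes as $\gep\searrow0$.
\end{theorem}

Since $\mathsf m(\pm\infty)=\pm1$, the whole jump of the pure chain takes place on the scale $h-h_c\asymp\gep^2$.

\subsection{Energies with prescribed phases at infinity}
A \emph{potential} is a family $v=(v_x)$ with $v_x=v_x^*\in\fA_{[x,x+1]}$. We write $\|v\|=\sup_x\|v_x\|$ and $H_v=\sum_x(\Psi_x+v_x)$. For integers $m\le n$ set
\begin{equation}\label{eq:M}
M^{ab}_{m,n}:=\inf_{\rho\in\cS_{ab}}\Big(\cE(\rho)+\sum_{m\le x<n}\rho(v_x)\Big),\qquad D_{m,n}:=M^{--}_{m,n}-M^{++}_{m,n}.
\end{equation}
The \emph{excess} of $\rho\in\cS_{ab}$ is the amount by which it misses this infimum. Each $M^{ab}_{m,n}$ is $1$-Lipschitz in each $v_x$, and $M^{ab}_{m,m}=\mu_{ab}$.

\begin{lemma}\label{th:basic}
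\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $\rho\in\cS_{ab}$, both halves of the series $\cE(\rho)$ converge in $(-\infty,\infty]$. The numbers $M^{ab}_{m,n}$ are finite.
\item For $\rho\in\cS_{aa}$ we have $\cE(\rho)\ge\frac\gamma4\|\rho-\gp_a\|^2$. In particular $\mu_{aa}=0$.
\item $M^{ab}_{m,n}\le M^{ac}_{m,n}+\mu_{cb}$ and $M^{ab}_{m,n}\le\mu_{ac}+M^{cb}_{m,n}$. Moreover $\gG\ge\gamma$.
\end{enumerate}
\end{lemma}

The next statement contains everything we need about the quantum chain. It is deterministic, and it says that $M$ behaves like a zero temperature $2\times2$ transfer matrix. For $m\le x\le n$ put
\[
g^{ab}_c=g^{ab}_c(m,x,n):=M^{ac}_{m,x}+M^{cb}_{x,n}.
\]

\begin{proposition}\label{th:det}
Fix $\zeta>0$ and $w\ge1$. There is $\delta=\delta(\theta)$, vanishing as $\theta\searrow0$, such that the following holds for all $\|v\|\le\theta$, all $m\le x\le n$ and all signs.
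\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $|M^{ab}_{m,n}-\min(g^{ab}_+,g^{ab}_-)|\le\delta$.
\item If $a\ne b$ and $n-m\le\theta^{-3}$, then
$M^{ab}_{m,n}\ge\min_{m\le y\le n}\big(M^{aa}_{m,y}+\mu_{ab}+M^{bb}_{y,n}\big)-\delta$.
\item If $g^{ab}_{-c}-g^{ab}_c\ge\zeta$ and $\rho\in\cS_{ab}$ has excess at most $\theta$, then $\|\rho-\gp_c\|_{x,w}\le\delta$.
\item If $g^{ab}_{-c}-g^{ab}_c\ge\zeta$ for all four pairs $(a,b)$, and $x-m,\,n-x\ge1/\theta$, then every ground state $\rho$ of $H_v$ satisfies $\|\rho-\gp_c\|_{x,w}\le\delta$.
\end{enumerate}
Furthermore there are $w_0$ and $\theta_0>0$ such that, for $\|v\|\le\theta_0$:
\begin{enumerate}[label=(\alph*),leftmargin=*,start=5]
\item If $m<x<n$ have labels $c,-c,c$ in a ground state of $H_v$, at some resolution $w\ge w_0$, then $g^{cc}_{-c}\le M^{cc}_{m,n}+\gG/4$.
\end{enumerate}
\end{proposition}

\begin{rem}\label{rem:sym}
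For the model \eqref{eq:H} we take $v_x=-\gep V_x-hO_x$. The proof shows that $h_c=0$ is admissible as soon as $\sup_k|\bbE D_{0,k}|=O(\gep)$ at $h=0$. This holds if an on-site symmetry exchanges $\gp_+$ and $\gp_-$ and preserves $\Psi$ and the law of $V_0$, since then $\bbE D_{0,k}=0$.
\end{rem}

\subsection{About the Majumdar--Ghosh chain}
Group the spins $2x,2x+1$ of \eqref{eq:MG} into the site $x$. Up to a constant, the pure Hamiltonian is $\frac34$ times the sum of the projections on total spin $\frac32$ of three consecutive spins. Its zero energy states are the mixtures of the two dimer states, and these are gapped \cite{AKLT,Nac}. Thus (A1) and (A2) hold. More generally, by \cite{Nac} any two distinct pure translation invariant matrix product states are the phases of some $H_0$ satisfying (A1) and (A2), which gives many examples without symmetry.

Let $\gp_+$ have its singlets inside the sites. Then $\xi_x=\frac34(\omega_{2x}-\omega_{2x+1})$, so $\sigma^2=\frac98$. The reflection $j\mapsto2k-j$ of the spins exchanges $\cS_{++}$ and $\cS_{--}$ and preserves $\cE$ on them. It preserves the law of $\sum_{0\le x<k}V_x$, up to a second neighbor term at each end. Hence $\bbE D_{0,k}=O(\gep)$ uniformly in $k$, and Remark~\ref{rem:sym} applies.

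\begin{cor}\label{th:MG}
Almost surely, in every ground state of \eqref{eq:MG}, the upper and lower densities per spin of walls between the two dimer patterns are
\[
\frac{9\,\gep^2}{16\,\gG^2}\,(1+o(1))\qquad\text{as }\gep\searrow0,
\]
at every sufficiently large fixed resolution.
\end{cor}

\subsection{Open and related problems}

\subsubsection{About rates and the transition point}
The proof of Proposition~\ref{th:det} uses compactness and gives no rate. Without symmetry, $h_c(\gep)$ is defined implicitly. Formal perturbation theory suggests that it is $O(\gep^2)$, but we prove only $o(\gep)$.

\subsubsection{About lower energies and more phases}
We do not describe the internal state of the walls. For \eqref{eq:MG}, their spins are expected to interact through exponentially small couplings and to form a random singlet or large spin phase \cite{KNS,LR}. We also leave open the coexistence of more than two phases.

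\subsubsection{About the tools}
Comparing a left and a right quantity with doubly reflected paths, and reading the phase from the sign of their sum, is the method of \cite{CGH1,CGH2}. Relatives of our gluing maps are the stitching maps of \cite{BDDF} and the cutting unitaries of \cite{DFC}; what we need from gluing is control of the energy. The cost of a measurement is bounded by the IMS localization formula \cite{CFKS}. Linearizing an energy difference in the disorder goes back to \cite{AW}, and it is done with the Efron--Stein inequality for the planar Potts model in \cite{SS}.

\subsection{Organization of the paper}
Section~\ref{sec:walk} deals with the walk $S$. In Section~\ref{sec:proof} we deduce the two theorems from Proposition~\ref{th:det} and from a probabilistic estimate, Lemma~\ref{th:close}, which is proven in Section~\ref{sec:diff}. Lemma~\ref{th:basic} and Proposition~\ref{th:det} are proven in Section~\ref{sec:tech}, independently of Sections~\ref{sec:walk}--\ref{sec:diff}. The gluing maps are constructed in Appendix~\ref{sec:junction}. Constants $C$ may depend on the model and on $\lambda$.

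\section{The reflected walk}\label{sec:walk}

Let $X$ be a two-sided Brownian motion with variance $\sigma^2$ and drift $2\lambda$. By Donsker's theorem, $t\mapsto S_{t/\gep^2}$ converges in law to $X$. Recall that $u=2\gG\lambda/\sigma^2$.

\begin{lemma}\label{th:law}
As $\gep\searrow0$, $\hl_0+\hr_0$ converges to a law without atoms, and $\bbE[s_0]\to\mathsf m(u)$. Moreover
\begin{equation}\label{eq:intensity}
\lim_{t\searrow0}\lim_{\gep\searrow0}\frac1t\,\bbP\big(s_0\ne s_{\lfloor t/\gep^2\rfloor}\big)=\frac{\sigma^2}{\gG^2}\,\mathsf n(u).
\end{equation}
\end{lemma}

\begin{proof}
The midpoint of the range of a path, stopped when this range has length $\gG$, is $1$-Lipschitz for the uniform distance. Indeed, if two paths are within $e$ of each other, the range of the one that stops last contains the range of the other shortened by $e$ at both ends. So the variables $\hl,\hr$ converge jointly to those of $X$, with which we now work.

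For $|y|<\gG/2$, we have $\hr_0\ge y$ if $X$ leaves $(y-\gG/2,y+\gG/2)$ at the top, and $\hr_0\le y$ otherwise. The gambler's ruin formula then shows that $\hr_0$ has density proportional to $e^{2uy/\gG}$ on $[-\gG/2,\gG/2]$. The variable $\hl_0$ is an independent copy. The sum has density proportional to $(\gG-|y|)e^{2uy/\gG}$ on $[-\gG,\gG]$, so its sign has mean $(\sinh2u-2u)/(\cosh2u-1)=\mathsf m(u)$.

The sign changes of $s$ are the $\gG$-extrema of $X$. They form a simple stationary point process, so the limit in \eqref{eq:intensity} is its intensity, provided this is finite. Exploring $X$ from the left, one finds an extremum at each of the alternating first falls and first rises of height $\gG$ \cite{NP,Fag}. The mean times needed for such a fall and such a rise are $\gG^2(e^{\pm2u}-1\mp2u)/(2\sigma^2u^2)$ \cite{Tay}. Their sum is $2\gG^2/(\sigma^2\mathsf n(u))$, and each cycle yields two extrema.
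\end{proof}

The process $\hl$ is $S$ reflected at $\pm\gG/2$. We need a stable form of this fact.

\begin{lemma}\label{th:reflect}
Let $L,N\ge1$ be integers with $t_-(0)\ge-NL$, and let $e>0$. Let $l_{-N},\dots,l_0\in[-\gG/2,\gG/2]$ and $D_{-N},\dots,D_{-1}\in\bbR$. Assume that for $-N\le i<0$ we have $\osc_{[iL,(i+1)L]}S\le e$, $|D_i+\dots+D_{-1}+S_{iL}|\le e$, and
\begin{equation}\label{eq:reflect}
\min\Big(l_i+D_i,\frac\gG2-e\Big)-\frac eN\le l_{i+1}\le\max\Big(l_i+D_i,-\frac\gG2+e\Big)+\frac eN .
\end{equation}
Then $|l_0-\hl_0|\le3e$.
\end{lemma}

\begin{proof}
Take maxima and minima of $S$ over $[t_-(0),0]$, so that $\hl_0=\gG/2-\max S=-\gG/2-\min S$. Let $jL$ be the first multiple of $L$ at or after a point where the minimum is attained. Iterating the lower bound in \eqref{eq:reflect} from $j$ gives
\[
l_0\ge\min\Big(-\frac\gG2-S_{jL}-e,\ \frac\gG2-\max S-2e\Big)-e\ge\hl_0-3e .
\]
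The upper bound follows in the same way, starting after a point where the maximum is attained.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:curves}}\label{sec:proof}

We call an interval $[m,n]$ \emph{$\kappa$-calm} if $n-m\le\gep^{-2}$ and $|D_{x,y}|\le\kappa$ for all $m\le x\le y\le n$. We call it \emph{calm} if it is $(\gG/8)$-calm. In this section we assume Proposition~\ref{th:det} and the following lemma.

\begin{lemma}\label{th:close}
There is $h_c(\gep)=o(\gep)$ such that, for every $\lambda$ and for $h=h_c(\gep)+\lambda\gep^2$, the following holds as $\gep\searrow0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For some integers $n_\gep\ge\gep^{-2}$ and all $a,b$, the difference between $(g^{ab}_--g^{ab}_+)(-n_\gep,0,n_\gep)$ and $\hl_0+\hr_0$ tends to $0$ in probability.
\item For $0<t\le1$, $\limsup_\gep\bbP\big([0,\lfloor t/\gep^2\rfloor]\text{ is not calm}\big)\le p(t):=\bbP(\osc_{[0,t]}X\ge\gG/10)$.
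\item For small $\gep$, if $[m,n]$ is calm then $(g^{cc}_{-c}-g^{cc}_c)(m,x,n)\ge\gG/2$ for all $x\in[m,n]$ and $c=\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\zeta>0$. By Lemma~\ref{th:close}(i), outside an event of vanishing probability, $|\hl_0+\hr_0|>2\zeta$ implies the hypothesis of Proposition~\ref{th:det}(d) with $x=0$, $c=s_0$ and $\theta=C\gep$. The expectation in the theorem is thus at most $2\,\bbP(|\hl_0+\hr_0|\le2\zeta)+o(1)$. Let $\gep\searrow0$ and then $\zeta\searrow0$, and use Lemma~\ref{th:law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curves}]
Birkhoff's theorem, applied to $s_x$ and to $\sup_\rho|\rho(O_x)-s_x|$, bounds the left side of \eqref{eq:mag} by $|\bbE s_0-\mathsf m(u)|+\bbE\sup_\rho|\rho(O)-s_0|$. This vanishes by Lemma~\ref{th:law} and Theorem~\ref{th:main}.

We turn to the walls. In a calm interval, Lemma~\ref{th:close}(iii) and Proposition~\ref{th:det}(a) give $g^{cc}_{-c}\ge M^{cc}_{m,n}+\gG/2-\delta$. Subintervals of calm intervals are calm. So, by Proposition~\ref{th:det}(e), for small $\gep$ \emph{a calm interval contains at most one wall} of any given ground state.

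Fix a small $t$, let $k=\lfloor t/\gep^2\rfloor$, and consider the cells $[jk,(j+1)k]$. Call a cell \emph{good} if it is calm and both endpoints carry the label given by $s$ in every ground state. By Theorem~\ref{th:main}, a cell is bad with probability at most $p(t)+o(1)$. For a good cell, the number of walls starting in $[jk,(j+1)k)$ is exactly $\mathbf 1\{s_{jk}\ne s_{(j+1)k}\}$.

To bound this number in a bad cell, say $[0,k]$, put $y_0=0$ and let $y_{i+1}$ be the first $y$ for which $[y_i,y]$ is not calm. The increments of $(y_i)$ are IID, so $Z:=\#\{i:y_i\le k\}$ satisfies
\[
\bbP(Z>j)\le\bbP([0,k]\text{ is not calm})^j .
\]
Hence $\bbE Z^2\le C$ for small $t$ and $\gep$. At most two walls start in each calm interval $[y_i,y_{i+1}-1]$, so at most $2Z$ start in the cell. Birkhoff's theorem and the Cauchy--Schwarz inequality now give, almost surely and for all ground states,
\[
\limsup_n\Big|\frac{W_n(\rho)}{n\gep^2}-\frac{\bbP(s_0\ne s_k)}{k\gep^2}\Big|\le\frac{2\,\bbE[Z;\,[0,k]\text{ is bad}]}{k\gep^2}\le\frac{C\sqrt{p(t)}}{t}+o(1).
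\]
Since $p(t)\le Ce^{-1/(Ct)}$, \eqref{eq:walls} follows from \eqref{eq:intensity}.
\end{proof}

\section{Analysis of the energy differences}\label{sec:diff}

In this section $\gep$ is small and $|h|\le\gep$, so that $\|v\|\le\theta:=C\gep$ and $\gep^{-2}\le\theta^{-3}$. Let $\delta$ be given by Proposition~\ref{th:det} with $\zeta=\gG/2$ and $w=1$.

We subtract $\nu_{ab}:=(\mu_{ab}-\mu_{ba})/2$ from $M^{ab}$ and from $\mu_{ab}$. Because $\nu_{ac}+\nu_{cb}=\nu_{ab}$, this leaves unchanged $D$, the differences $g^{ab}_--g^{ab}_+$, and the inequalities of Lemma~\ref{th:basic}(iii) and Proposition~\ref{th:det}. Now $\mu_{+-}=\mu_{-+}=\gG/2$, and Lemma~\ref{th:basic}(iii) gives, on every interval,
\begin{equation}\label{eq:apriori}
|M^{a-}-M^{a+}|\le\gG/2,\qquad|M^{-b}-M^{+b}|\le\gG/2,\qquad|D|\le\gG .
\end{equation}

\begin{lemma}\label{th:calm}
The following holds for potentials of norm at most $\theta$.
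\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $[m,n]$ is $\kappa$-calm, $a\ne b$ and $c=\pm$, then $M^{ab}_{m,n}\ge M^{cc}_{m,n}+\gG/2-\kappa-2\delta$.
\item If $[m,x]$ and $[x,n]$ are calm, then $g^{cc}_{-c}-g^{cc}_c\ge\gG/2$ and $|D_{m,n}-D_{m,x}-D_{x,n}|\le2\delta$.
\item If $[m,n]$ is calm both for $v$ and for $v'$, then
\[
\Big|D_{m,n}(v')-D_{m,n}(v)-\sum_{m\le x<n}(\gp_--\gp_+)(v'_x-v_x)\Big|\le2\delta\sum_{m\le x<n}\|v'_x-v_x\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In Proposition~\ref{th:det}(b), one of $a,b$ equals $c$, and turning the other into $c$ costs at most $\kappa$. Then Proposition~\ref{th:det}(a) gives (i). Applying (i) on $[m,x]$ and on $[x,n]$ yields $g^{cc}_{-c}-g^{cc}_c\ge3\gG/4-4\delta\ge\gG/2$. So $|M^{cc}_{m,n}-g^{cc}_c|\le\delta$, and (ii) follows.

For (iii), let $\rho\in\cS_{cc}$ have arbitrarily small excess for $v$. By (ii) and Proposition~\ref{th:det}(c), $\|\rho-\gp_c\|_{x,1}\le\delta$ for all $x\in[m,n]$. Using $\rho$ as a trial state for $v'$, we get
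\[
M^{cc}_{m,n}(v')\le M^{cc}_{m,n}(v)+\sum_{m\le x<n}\big(\gp_c(v'_x-v_x)+\delta\|v'_x-v_x\|\big).
\]
It remains to exchange $v$ and $v'$, and to subtract the resulting estimates for the two values of $c$.
\end{proof}

We now choose blocks that are short on the scale $\gep^{-2}$, but few enough for the errors $\delta$ not to accumulate:
\begin{equation}\label{eq:scales}
\eta:=\max(\delta,\gep)^{1/3},\qquad L:=\lfloor\eta\gep^{-2}\rfloor,\qquad\kappa:=\eta^{1/3},\qquad N:=\lceil\eta^{-3/2}\rceil .
\end{equation}
Let $f_h(k):=\bbE D_{0,k}$. Changing one $V_x$ changes $D_{0,k}$ by $O(\gep)$. By the bounded differences inequality \cite{BLM}, there is $q=q(\gep)$, smaller than any power of $\eta$, such that
\begin{equation}\label{eq:McD}
\bbP\big(|D_{0,k}-f_h(k)|>\kappa/20\big)\le2\exp\big(-\kappa^2/(C\eta)\big)=:q/2,\qquad k\le L.
\end{equation}
A union bound over $k$ is not affordable. We adapt the proof of Ottaviani's maximal inequality instead.

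\begin{lemma}\label{th:Ott}
If $k\le L$ and $\max_{j\le k}|f_h(j)|\le\kappa/20$, then $[0,k]$ is $\kappa$-calm with probability at least $1-q$.
\end{lemma}

\begin{proof}
Let $T$ be the first $n$ with $|D_{0,n}|\ge\kappa/3$. We claim that $[0,n]$ is $\kappa$-calm for $n\le\min(T,k)$. If this is true for $n-1$, then $[0,n]$ is $(\kappa+2\theta)$-calm, hence calm. By Lemma~\ref{th:calm}(ii), for $0\le x\le y\le n$,
\[
|D_{x,y}|\le|D_{0,x}|+|D_{0,y}|+2\delta\le2\kappa/3+4\theta+2\delta\le\kappa,
\]
which proves the claim.

It thus suffices to show that $\bbP(T\le k)\le q$, and by induction we may assume the lemma for smaller lengths. For $1\le n\le k$, consider the event that $[n,k]$ is $\kappa$-calm and $|D_{n,k}|\le\kappa/10$. It is independent of $\{T=n\}$ and has probability at least $1-3q/2\ge1/2$. When both events occur, Lemma~\ref{th:calm}(ii) gives $|D_{0,k}|\ge\kappa/3-\kappa/10-2\delta>\kappa/10$. Summing over $n$ and using \eqref{eq:McD}, we find $\bbP(T\le k)\le2\,\bbP(|D_{0,k}|>\kappa/10)\le q$.
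\end{proof}

The next lemma defines the transition point.

\begin{lemma}\label{th:hc}
There is $h_c\in[-\eta\gep,\eta\gep]$ such that $\max_{k\le L}|f_{h_c}(k)|\le\eta^2$.
\end{lemma}

Nothing else about $h_c$ will be used. Since $\gep\le\eta^3$, this justifies Remark~\ref{rem:sym}.

\begin{proof}
Let $U_\pm$ be the set of $h\in[-\eta\gep,\eta\gep]$ for which there is $k\le L$ with
\begin{equation}\label{eq:U}
\pm f_h(k)>\eta^2\qquad\text{and}\qquad\max_{j\le k}|f_h(j)|<2\eta^2 .
\end{equation}
These sets are relatively open. The increments of $f_h$ are at most $2\theta<\eta^2$, so any $h$ outside $U_+\cup U_-$ has the required property. By connectedness it suffices to show that $U_+$ and $U_-$ are nonempty and disjoint.

Take $h=\pm\eta\gep$ and $k=\lfloor3\eta/(4\gep)\rfloor\le L$. Since $k\theta=O(\eta)$, the interval $[0,k]$ is calm both for $v$ and for the zero potential. Lemma~\ref{th:calm}(iii) gives $f_h(j)=2hj+O(\delta\eta)$ for $j\le k$. As $2|h|k\sim\frac32\eta^2$, we get $\pm\eta\gep\in U_\pm$.

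Suppose now that the second condition in \eqref{eq:U} holds. By Lemmas~\ref{th:Ott} and~\ref{th:calm}(ii) and by \eqref{eq:apriori},
\[
|f_h(i+j)-f_h(i)-f_h(j)|\le\delta':=2\delta+6\gG q\qquad(i+j\le k).
\]
The same bound holds for $\bar f(j):=f_h(j)-jf_h(k)/k$, which vanishes at $k$. Let $A=\max_{j\le k/2}|\bar f(j)|$ and $A'=\max_{j\le k}|\bar f(j)|$. The pairs $(j,k-j)$ give $A'\le A+\delta'$, and the pairs $(j,j)$ give $2A\le A'+\delta'$. So $A'\le3\delta'<\eta^2$. Therefore $\pm f_h(k)>0$ implies $\pm f_h(j)>-\eta^2$ for all $j\le k$. If $h$ belonged to both sets, this would fail for the larger of the two corresponding values of $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:close}]
Item (iii) is part of Lemma~\ref{th:calm}(ii). We prove the other two in three steps.

\smallskip\noindent\emph{Step 1: linearization on blocks.}
For $h=h_c+\lambda\gep^2$ we have $\max_{k\le L}|f_h(k)|\le C\eta$. So Lemma~\ref{th:Ott} applies, with $k=L$, both at $h$ and at $h_c$. Let
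\[
D_i:=D_{iL,(i+1)L},\qquad Y_i:=D_i-(S_{(i+1)L}-S_{iL}).
\]
The $Y_i$ are IID. Note that $(\gp_--\gp_+)(v_x)=\gep\xi_x+2h$. We compare $h$ with $h_c$ by Lemma~\ref{th:calm}(iii) when the block is calm for both, and by the Lipschitz bound otherwise. This gives
\[
|\bbE Y_0|\le\eta^2+C\eta(\delta+q)\le2\eta^2 .
\]
In the same way, resampling one $V_x$ changes $Y_0$ by at most $C\gep\delta$, except on an event of probability at most $2q$, where the change is at most $C\gep$. The Efron--Stein inequality \cite{BLM} yields
\[
\Var Y_0\le CL\gep^2(\delta^2+q)\le\eta^2 .
\]
Let $e=\eta^{1/8}$ and $n_\gep=NL\sim\eta^{-1/2}\gep^{-2}$. With probability tending to one, the following four properties hold, for the blocks with $-N\le i<N$:
\begin{itemize}[leftmargin=0.5cm]
\item every block is $\kappa$-calm, because $Nq\to0$;
\item $S$ oscillates by at most $\kappa$ on every block, by Hoeffding's maximal inequality;
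\item every sum of consecutive $Y_i$ is at most $e$ in absolute value, by Kolmogorov's inequality and $N\eta^2=O(\eta^{1/2})$;
\item $|t_\pm(0)|\le n_\gep$, because $\gep^2n_\gep\to\infty$.
\end{itemize}
We work on this event.

\smallskip\noindent\emph{Step 2: reflection.}
Let $l_i:=M^{a-}_{-n_\gep,iL}-M^{a+}_{-n_\gep,iL}$, which lies in $[-\gG/2,\gG/2]$ by \eqref{eq:apriori}. Write $M^{bc}$ for the energies of block $i$. By Proposition~\ref{th:det}(a), $l_{i+1}$ is within $2\delta$ of
\[
\min\big(l_i+M^{--},\,M^{+-}\big)-\min\big(M^{++},\,l_i+M^{-+}\big).
\]
This is at least $\min(l_i+D_i,M^{+-}-M^{++})$ and at most $\max(l_i+D_i,M^{--}-M^{-+})$. Since $\kappa+2\delta\le e$ and $2\delta\le e/N$, Lemma~\ref{th:calm}(i) gives \eqref{eq:reflect}. Lemma~\ref{th:reflect} shows that $|l_0-\hl_0|\le3e$.

The same argument from right to left, with the path $t\mapsto-S_{-t}$, shows that $r_0:=M^{-b}_{0,n_\gep}-M^{+b}_{0,n_\gep}$ is within $3e$ of $\hr_0$. As $g^{ab}_--g^{ab}_+=l_0+r_0$, this proves (i).

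\smallskip\noindent\emph{Step 3: long calm intervals.}
Let $k=\lfloor t/\gep^2\rfloor$ and assume $\osc_{[0,k]}S\le\gG/10$. Suppose that $jL<k$ and that $[0,jL]$ is calm. For $0\le x\le y\le\min(k,(j+1)L)$, split $[x,y]$ at the multiples of $L$, from right to left. Lemma~\ref{th:calm}(ii) applies at each split, so
\[
|D_{x,y}|\le\gG/10+e+2\kappa+2N\delta\le\gG/8 .
\]
By induction on $j$, $[0,k]$ is calm. Donsker's theorem now gives (ii).
\end{proof}

\section{Proof of the deterministic results: Lemma~\ref{th:basic} and Proposition~\ref{th:det}}\label{sec:tech}

We argue along sequences. States, sites and potentials depend on a suppressed index tending to infinity, $o(1)$ refers to this index, and we pass to subsequences freely. We say that $\rho$ is \emph{in phase $c$ at $y$} if $\rho\circ\tau_y\to\gp_c$.

We use the following standard facts \cite{BR}. The states $\gp_\pm$ are pure, hence clustering. Being translation invariant and distinct, they are disjoint. So $\|\gp_+-\gp_-\|=2$, and the segment $F=[\gp_+,\gp_-]$ is a closed face of the state space.

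A \emph{local operation} maps $\rho$ to $\rho'=\sum_k\rho(K_k^*\,\cdot\,K_k)$, for finitely many local $K_k$ with $\sum_kK_k^*K_k=1$. It changes the energy by
\begin{equation}\label{eq:Kraus}
\sum_x(\rho'-\rho)(\Psi_x+v_x)=\sum_k\rho(K_k^*[H_v,K_k]),
\end{equation}
which is nonnegative if $\rho$ is a ground state of $H_v$. If $\rho=\gp_a$, then (A2) and the usual bound on the trace distance in terms of the fidelity give
\begin{equation}\label{eq:gap}
\cE(\rho')\ge\gamma\Big(1-\sum_k|\gp_a(K_k)|^2\Big)\ge\frac\gamma4\|\rho'-\gp_a\|^2 .
\end{equation}
For $-\infty\le y\le z\le\infty$ we write $\cE_{y,z}(\rho):=\sum_{y\le x<z}\rho(\Psi_x+v_x)$.

\subsection{Gluing}\label{sec:glue}
A \emph{junction of radius $d$} is a unital $*$-homomorphism $G:\fA\to\fA\otimes\fA$ which maps $\fA_{(-d,d)}$ into $\fA_{(-d,d)}\otimes\fA_{(-d,d)}$ and satisfies
\[
G(A)=A\otimes1\ \text{ on }\fA_{(-\infty,-d]},\qquad G(A)=1\otimes A\ \text{ on }\fA_{[d,\infty)} .
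\]
Its \emph{cost} in phase $c$ is $\sum_{x=-d}^{d-1}(\gp_c\otimes\gp_c)(G(\Psi_x))$. Let $G_y$ be its translate to $y$. The state $\rho\#_y\psi:=(\rho\otimes\psi)\circ G_y$ equals $\rho$ on $(-\infty,y-d]$ and $\psi$ on $[y+d,\infty)$.

Given two junctions $G,G'$ of radius $d$ and $z-y\ge2d$, we can also \emph{insert} $\psi$ into $\rho$ between $y$ and $z$. To do so, we compose $\rho\otimes\psi$ with the homomorphism that agrees with $G_y$ on $\fA_{(-\infty,z-d]}$, and with $G'_z$ followed by the exchange of the two factors on $\fA_{[y+d,\infty)}$. For fixed $\psi$, this acts on $\rho$ by a unital completely positive map of $\fA_{(y-d,z+d)}$. So \emph{insertion is a local operation}. Inserting $\gp_c$ into $\gp_c$ with $G'=G$ gives a state whose energy is twice the cost of $G$. By \eqref{eq:gap}, costs are nonnegative. The following is proven in Appendix~\ref{sec:junction}.

\begin{lemma}\label{th:junction}
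In each phase there are junctions of arbitrarily small cost.
\end{lemma}

If $G$ has cost $\beta$ in phase $c$, the expectations of $\sum_{x=y-d}^{y+d-1}\Psi_x$ in $\rho\#_y\psi$, and of its left and right halves in $\rho$ and $\psi$, are bounded in absolute value by
\[
\beta+Cd\big(\|\rho-\gp_c\|_{y,d}+\|\psi-\gp_c\|_{y,d}\big).
\]
Letting $\beta\to0$ slowly, we obtain the \emph{gluing rule}. If $\rho$ and $\psi$ are in the same phase at $y$ and $\|v\|\to0$, the junctions can be chosen so that
\begin{equation}\label{eq:glue}
\cE_{m,n}(\rho\#_y\psi)=\cE_{m,y}(\rho)+\cE_{y,n}(\psi)+o(1)\qquad(m\le y-d,\ n\ge y+d).
\end{equation}
The radius $d$ can be kept below any given diverging sequence. We always take it negligible compared with the other diverging lengths in use. The same rule holds at each end of an insertion. The condition $\|v\|\to0$ is not needed if the support of $v$ is at diverging distance from $y$.

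\begin{proof}[Proof of Lemma~\ref{th:basic}]
For any state and any finite interval $J$ we have $\sum_{x\in J}\rho(\Psi_x)\ge-\|\Psi\|$. Otherwise, repeating the relevant restriction of $\rho$ periodically and averaging over translations would give a negative energy density.

Next, let $\rho$ be in phase $a$ at $y$ and at $z$, with $z-y\to\infty$. Let $\rho'$ be obtained by inserting $\rho$ into $\gp_a$ between $y$ and $z$. By the gluing rule and \eqref{eq:gap},
\begin{equation}\label{eq:segment}
\sum_{y\le x<z}\rho(\Psi_x)\ge\frac\gamma4\|\rho'-\gp_a\|^2-o(1).
\end{equation}
For a fixed state in one of the classes $\cS_{ab}$, apply this with $y,z\to\infty$ along sequences realizing, respectively, the upper and the lower limit of the partial sums of $\sum_{x\ge0}\rho(\Psi_x)$. The two limits must agree. The left half of the series is similar. Since the product of $\gp_a$ on $(-\infty,0]$ and $\gp_b$ on $[1,\infty)$ has finite energy, (i) follows. For (ii), let $y\to-\infty$ and $z\to\infty$ in \eqref{eq:segment}. Then $\rho'\to\rho$, and the norm is weak$^*$ lower semicontinuous.

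For (iii), fix $\rho\in\cS_{ac}$ and $\psi\in\cS_{cb}$ of finite energy. Translate $\psi$ to the right by $2y$, glue it to $\rho$ at $y$, and let $y\to\infty$. By \eqref{eq:glue} the energies add up in the limit. This gives the first inequality, and the second is symmetric. If $v=0$ and $a=b=-c$, the glued state is in $\cS_{aa}$ and is in phase $-a$ at $\lfloor y/2\rfloor$. Its distance from $\gp_a$ tends to $2$, so (ii) gives $\cE(\rho)+\cE(\psi)\ge\gamma$.
\end{proof}

From now on $\|v\|\to0$. If $v$ has finite support, we allow infinite indices in $M^{ab}_{y,z}$, and a \emph{minimizing sequence} is a sequence in $\cS_{ab}$ whose excess for $M^{ab}_{-\infty,\infty}$ vanishes.

Let $\rho$ be in phases $c,c'$ at $y,z$, with $z-y\to\infty$. Using $\gp_c\#_y\rho\#_z\gp_{c'}$ as a trial state, we get the \emph{cutting inequality}
\begin{equation}\label{eq:cut}
\cE_{y,z}(\rho)\ge M^{cc'}_{y,z}-o(1).
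\end{equation}
For $\rho\in\cS_{ab}$ and $v$ of finite support it also holds with $(y,c)=(-\infty,a)$ or $(z,c')=(\infty,b)$.

\subsection{Measuring the phase}
For a finite interval $B$, let $\bar O_B$ be the average of the $O_x$ with $\{x,x+1\}\subset B$. By clustering, $\gp_c((\bar O_B-c)^2)\to0$ as $|B|\to\infty$. Fix smooth functions $\chi_\pm\ge0$ with $\chi_+^2+\chi_-^2=1$ and $\chi_c(t)=0$ for $ct\le-1/2$. \emph{Measuring $B$} is the local operation given by $K_c=\chi_c(\bar O_B)$. The outcome $c$ has probability $p_c=\rho(K_c^2)$ and conditional state $\rho_c=\rho(K_c\,\cdot\,K_c)/p_c$.

In any state,
\begin{equation}\label{eq:IMS}
\text{measuring $B$ changes the energy by at most }C/|B| .
\end{equation}
Indeed, the change is the expectation of $-\frac12\sum_c[K_c,[K_c,H_v]]$. On $[-\|O\|,\|O\|]$, the function $\chi_c$ agrees with a Schwartz function. It suffices to use its Fourier representation together with
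\[
\big\|[e^{is\bar O_B},[e^{it\bar O_B},H_v]]\big\|\le|st|\,\big\|[\bar O_B,[\bar O_B,H_v]]\big\|\le C|st|/|B| .
\]

Phases \emph{persist} under distant conditioning. Suppose that $\rho$ is in phase $a$ at $y$, that $\operatorname{dist}(y,B)\to\infty$, and that $\liminf p_c>0$. For local $A\ge0$ we eventually have $p_c\rho_c(\tau_xA)\le\rho(\tau_xA)$. Every limit point of $\rho_c\circ\tau_y$ is then dominated by a multiple of $\gp_a$, and equals $\gp_a$ by purity.

For the same reason, conditioning preserves $\cS_{ab}$. By \eqref{eq:IMS}, the mean excess of the conditional states is at most the excess of $\rho$ plus $C/|B|$. Excesses are nonnegative. So if $\rho$ is minimizing, $|B|\to\infty$ and $\liminf p_c>0$, then $\rho_c$ is minimizing.

\begin{lemma}\label{th:read}
Let $\rho$ be a minimizing sequence, or a sequence of ground states of $H_v$. Let $J$ be intervals with $|J|\to\infty$. Along a subsequence there are $y\in J$ with $\operatorname{dist}(y,J^c)\to\infty$, and $B\subset J$ with $|B|\to\infty$, with the following property. When $B$ is measured, $p_\pm$ converge, and $\rho_c$ is in phase $c$ at $y$ whenever $\lim p_c>0$. If $c\,\rho(\bar O_J)\ge-1/2$ for a given $c$, we can arrange that $\lim p_c\ge1/4$.
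\end{lemma}

\begin{proof}
Replacing the state on $J$ by $\gp_+$ is a local operation, so it cannot lower the energy by more than $o(1)$. Hence $\sum_{x\in J}\rho(\Psi_x)\le C+2\|v\||J|=o(|J|)$.

Let $\Lambda$ be a limit of the empirical measures of $(\rho\circ\tau_x)_{x\in J}$ on the state space. Its barycenter is translation invariant with nonpositive energy density, so it lies in $F$ by (A1). Since $F$ is a closed face, $\Lambda$ is supported in $F$. Choose a point $\pi_+\gp_++\pi_-\gp_-$ of its support. Under the last hypothesis of the lemma, the mean of $2\pi_c-1$ under $\Lambda$ is at least $-1/2$, so we can take $\pi_c\ge1/4$. This point is a limit of $\rho\circ\tau_y$ with $\operatorname{dist}(y,J^c)\ge\sqrt{|J|}$.

Take $B=[y,y+\ell]$. Pass to the limit first along the sequence and then as $\ell\to\infty$. Since $\bar O_B$ concentrates at $\pm1$ in $\gp_\pm$, we find that $\rho(K_c\tau_y(A)K_c)$ tends to $\pi_c\gp_c(A)$ for each local $A$ and each sign $c$. It remains to let $\ell$ grow slowly along the sequence.
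\end{proof}

We often apply the lemma in two disjoint intervals and measure both blocks. Call an outcome $(c,c')$ \emph{typical} if its probability has a positive limit. By persistence, its conditional state is in phases $c,c'$ at the two selected sites. It is minimizing if $\rho$ is.

\begin{lemma}\label{th:tame}
Let $v$ be supported in $[m,n)$ and let $R\to\infty$. Along a subsequence there is a minimizing sequence in $\cS_{ab}$ which equals $\gp_a$ on $(-\infty,m-R]$ and $\gp_b$ on $[n+R,\infty)$.
\end{lemma}

\begin{proof}
For a fixed $\psi\in\cS_{cc'}$, the energy $\cE(\gp_c\#_{-y}\psi\#_y\gp_{c'})$ tends to $\cE(\psi)$ as $y\to\infty$. Hence there are states of energy $\mu_{cc'}+o(1)$ which equal $\gp_c$ to the left, and $\gp_{c'}$ to the right, of an interval of length $R/8$.

Apply Lemma~\ref{th:read} to any minimizing sequence, in $[m-R/4,m)$ and in $(n,n+R/4]$. A typical outcome gives a minimizing sequence $\rho$ in phases $c,c'$ at $y,z$. Take $\psi\in\cS_{ac}$ and $\psi'\in\cS_{c'b}$ as above, centered at $m-R/2$ and $n+R/2$. The state $\psi\#_y\rho\#_z\psi'$ has the required form, and its energy is $\mu_{ac}+\cE_{y,z}(\rho)+\mu_{c'b}+o(1)$. By \eqref{eq:cut} on the two half-lines, this is at most $\cE_{-\infty,\infty}(\rho)+o(1)$.
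\end{proof}

As a consequence, if $\rho$ is in phases $a,b$ at $y,z$ and $z-y\to\infty$, then
\begin{equation}\label{eq:replace}
\text{some local operation changes the energy of $\rho$ by }\ M^{ab}_{y,z}-\cE_{y,z}(\rho)+o(1).
\end{equation}
To see this, choose $R\to\infty$ with $R\|v\|\to0$ and $5R\le z-y$. Apply Lemma~\ref{th:tame} to the restriction of $v$ to $[y+2R,z-2R)$, and insert the resulting state into $\rho$ between $y$ and $z$.

\subsection{Proof of Proposition~\ref{th:det}}
If one of the assertions were false, it would fail by a fixed amount along a sequence with $\theta\to0$, with fixed signs, and, for (e), with $w\to\infty$. We show that this cannot happen. Let $R=\lceil\theta^{-1/2}\rceil$. Adding or removing the potential on $O(R)$ sites changes every energy by $o(1)$. In (a), (b) and (c) we set $v=0$ outside $[m,n)$.

\subsubsection{Proof of (a)}
Lemma~\ref{th:read} gives a minimizing sequence in some phase $c$ at a site $y$ with $|y-x|\le R$. By \eqref{eq:cut} on both sides of $y$, $M^{ab}_{m,n}\ge g^{ab}_c-o(1)$.

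Conversely, let $c$ be arbitrary. Apply Lemma~\ref{th:tame} in $\cS_{ac}$ to the part of $v$ left of $x-2R$, and in $\cS_{cb}$ to the part right of $x+2R$. Both sequences are in phase $c$ at $x$. Gluing them there gives $M^{ab}_{m,n}\le g^{ab}_c+o(1)$.

\subsubsection{Proof of (b)}
Partition $\bbZ$ into blocks of length $R$. Say that a block $B$ is \emph{marked $c$} in a state if the spectral projection of $\{c\,\bar O_B<-1/2\}$ has expectation zero. Measuring $B$ with outcome $c$ marks it $c$. A mark survives conditioning on measurements outside $B$, because the operators involved commute.

Start from the minimizing sequence of Lemma~\ref{th:tame}. Measure the last block in $(-\infty,m-R]$ and the first block in $[n+R,\infty)$. The outcome $(a,b)$ has probability tending to one, and we condition on it. We now have a minimizing sequence with a block marked $a$ to the left of a block marked $b$.

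Measure a block halfway between the two, and keep an outcome of smallest excess. It forms, with one of the two previous blocks, a pair of the same kind at half the distance. After $O(\log(1/\theta))$ steps the two blocks are adjacent. By \eqref{eq:IMS} the excess has grown by $O(\sqrt\theta\log(1/\theta))$, so the sequence is still minimizing.

Apply the last part of Lemma~\ref{th:read} inside the left block, and condition on $a$. The right block is still marked, so we can do the same there and condition on $b$. By persistence, we obtain a minimizing sequence in phases $a,b$ at $y,z$, with $z-y\to\infty$ and $z-y\le2R$. By \eqref{eq:cut},
\[
M^{ab}_{m,n}\ge M^{aa}_{-\infty,y}+M^{ab}_{y,z}+M^{bb}_{z,\infty}-o(1)\ge M^{aa}_{-\infty,y}+\mu_{ab}+M^{bb}_{y,\infty}-o(1).
\]
If $y\notin[m,n]$, moving it to the nearest endpoint does not change the right side.

\subsubsection{Proof of (c)}
Let $\rho$ be any minimizing sequence, and assume $g^{ab}_{-c}-g^{ab}_c\ge\zeta$. We show that $\rho$ is in phase $c$ at $x$. Apply Lemma~\ref{th:read} in $[x-2R,x-R)$ and in $(x+R,x+2R]$. Let $(c_1,c_2)$ be a typical outcome, with conditional state $\rho'$, and put $\psi=\gp_{c_1}\#_y\rho'\#_z\gp_{c_2}$. By (a), \eqref{eq:glue} and \eqref{eq:cut},
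\begin{equation}\label{eq:three}
g^{ab}_c+o(1)\ge M^{ac_1}_{m,x}+\cE(\psi)+M^{c_2b}_{x,n}.
\end{equation}
Since $\cE(\psi)\ge\mu_{c_1c_2}$, Lemma~\ref{th:basic}(iii) shows that the right side is at least $\max(g^{ab}_{c_1},g^{ab}_{c_2})$. Hence $c_1=c_2=c$, and this outcome has probability tending to one. Now \eqref{eq:three} says that $\cE(\psi)\le o(1)$, so $\|\psi-\gp_c\|\to0$ by Lemma~\ref{th:basic}(ii). On $[x-R/2,x+R/2]$ we have $\psi=\rho'$, and $\rho$ is the average of its conditional states. This proves the claim.

\subsubsection{Proof of (d)}
Apply Lemma~\ref{th:read} to the ground states $\rho$ in $[m,m+R]$ and in $[n-R,n]$. Consider the following local operation: measure the two blocks and, if the outcome $(a,b)$ is typical, apply to $\rho_{ab}$ the operation \eqref{eq:replace}. It cannot lower the energy, so
\[
\sum_{(a,b)\text{ typical}}p_{ab}\big(\cE_{y,z}(\rho_{ab})-M^{ab}_{y,z}\big)\le o(1).
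\]
By \eqref{eq:cut}, each difference is at least $-o(1)$, so each tends to zero. Thus $\gp_a\#_y\rho_{ab}\#_z\gp_b$ is minimizing for the restriction of $v$ to $[m,n)$. By the proof of (c), it is in phase $c$ at $x$. Near $x$ it equals $\rho_{ab}$. Averaging over the outcomes, we conclude that $\rho$ is in phase $c$ at $x$.

\subsubsection{Proof of (e)}
Here the ground states $\rho$ are in phases $c,-c,c$ at $m,x,n$. Since $\gp_+\neq\gp_-$, both $x-m$ and $n-x$ diverge. By \eqref{eq:cut} on $[m,x]$ and $[x,n]$, and then by \eqref{eq:replace},
\[
g^{cc}_{-c}-o(1)\le\cE_{m,n}(\rho)\le M^{cc}_{m,n}+o(1).
\]
This completes the proof of Proposition~\ref{th:det}.\qed

\appendix

\section{Junctions of small cost}\label{sec:junction}

We prove Lemma~\ref{th:junction} for $\gp=\gp_c$. We use three known results.
\begin{enumerate}[leftmargin=*]
\item \emph{Split property} (Matsui \cite[\S1 and \S2]{Mat}, building on the area law of Hastings). If a pure state satisfies (A2) for a bounded finite range interaction, then its GNS space factorizes as $\mathcal H_L\otimes\mathcal H_R$, with $\fA_{(-\infty,0]}$ acting on the first factor and $\fA_{[1,\infty)}$ on the second.
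\item \emph{Kadison transitivity} \cite[Thm.~5.4.5]{KR}. In an irreducible representation of a unital $C^*$-algebra, any unit vector is mapped to any other by a unitary of the algebra.
\item For a bounded finite range interaction, local observables are a core for the generator of the dynamics \cite[\S6.2.1]{BR}.
\end{enumerate}

We work in the GNS representation of $\Phi=\gp\otimes\gp$, which is irreducible and faithful. Let $\Omega$ be the cyclic vector, and put $\widehat\Psi_x=\Psi_x\otimes1+1\otimes\Psi_x$. Let $\alpha_t$ be the dynamics of this interaction, $\partial$ its generator, and $\sH$ the Hamiltonian implementing it, with $\sH\Omega=0$.

\smallskip\noindent\emph{Step 1: exchanging two half-chains.}
Let $\Sigma$ be the automorphism of $\fA\otimes\fA$ that exchanges the two copies of every site $x\ge1$. By (1) it is implemented by a self-adjoint unitary $\sS$, the flip of the two copies of $\mathcal H_R$. It fixes $\widehat\Psi_x$ for $x\ne0$. Let $Q=\Sigma(\widehat\Psi_0)-\widehat\Psi_0$.

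The operators $\sS\sH\sS$ and $\sH+Q$ implement the same dynamics, so by irreducibility they differ by a scalar. Conjugating once more by $\sS$ and using $\Sigma(Q)=-Q$ shows that this scalar is zero. Therefore $\Xi:=\sS\Omega$ belongs to the domain of $\sH$, and
\begin{equation}\label{eq:Xi}
(\sH+Q)\Xi=0,\qquad\langle\Xi,\sH\Xi\rangle=\Phi(Q).
\end{equation}

Let $U\in\fA\otimes\fA$ be a local unitary. The map $A\mapsto\Sigma(U^*(A\otimes1)U)$ is a junction. So is $A\mapsto\Sigma(U^*(1\otimes A)U)$ followed by the exchange of the two factors. By \eqref{eq:Xi}, the sum of their costs is
\begin{equation}\label{eq:costs}
\sum_x\langle\Xi,U^*\widehat\Psi_xU\Xi\rangle=-i\langle\Xi,U^*\partial(U)\Xi\rangle+\Phi(Q)=\langle U\Xi,\sH U\Xi\rangle .
\end{equation}
Both costs are nonnegative by Section~\ref{sec:glue}. It thus suffices to make \eqref{eq:costs} small.

\smallskip\noindent\emph{Step 2: returning to the ground state.}
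By (2), there is a unitary $U_0\in\fA\otimes\fA$ with $U_0\Xi=\Omega$. Approximating it in norm would not control the energy, so we smooth it first. For a smooth compactly supported probability density $\vartheta$, set
\[
T:=\int\vartheta(t)\,e^{it\sH}U_0\,e^{-it(\sH+Q)}\,dt=\int\vartheta(t)\,\alpha_t(U_0)\,E_t\,dt,\qquad E_t:=e^{it\sH}e^{-it(\sH+Q)}.
\]
By the Dyson expansion, $E_t$ lies in $\fA\otimes\fA$ and is norm differentiable. Hence $T\in\fA\otimes\fA$. Moreover, $\alpha_s(T)E_s$ is given by the same integral with $\vartheta(t-s)$ in place of $\vartheta(t)$, so $T$ is in the domain of $\partial$. By \eqref{eq:Xi}, $T\Xi=\Omega$ and $T^*\Omega=\Xi$.

Choose $\vartheta$ so concentrated at $0$ that $\|T-U_0\|\le1/4$. Then $T$ is invertible and $\|1-T^*T\|<1$. Since $T^*T\Xi=\Xi$, the unitary $U_\infty=T(T^*T)^{-1/2}$ still maps $\Xi$ to $\Omega$.

By (3), there are local $T_k$ converging to $T$ in the graph norm of $\partial$. For large $k$, the operators $U_k=T_k(T_k^*T_k)^{-1/2}$ are local unitaries. The binomial series for the inverse square root, together with $\|\partial(A^j)\|\le j\|A\|^{j-1}\|\partial A\|$, shows that $U_k\to U_\infty$ in the graph norm. Hence \eqref{eq:costs}, evaluated at $U_k$, tends to $\langle\Omega,\sH\Omega\rangle=0$. This proves Lemma~\ref{th:junction}.\qed

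\end{document}
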